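# Sequential propagation of chaos by a one-step induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the sequential propagation of chaos theorem of Du, Jiang and Li. The error bound for an independent sample with the same weights turns out to be a supersolution of the recursion for the particle error. One induction therefore handles all step sizes at once, with weaker hypotheses and a stronger conclusion. As printed, the theorem fails for some exponents $p<2$. We identify these exactly and prove it in all other cases, including every $p\ge2$. A separate final section treats the companion uniform-in-time theorem, which also needs a correction.

## 1. Introduction

### Setting

Let $\alpha_1=1$ and $\alpha_n\in[0,1]$. Let $X_0^n$ be i.i.d. with law $\mu_0$ on $\mathbb R^d$. Let $W^n$ be independent Brownian motions, independent of the initial data. Put $X^1_t=X^1_0$ and $\mu^1_t=\delta_{X^1_t}$, and for $n\ge2$ let

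$$
dX^n_t=b(t,X^n_t,\mu^{n-1}_t)\,dt+\sigma(t,X^n_t,\mu^{n-1}_t)\,dW^n_t,\qquad
\mu^n_t=(1-\alpha_n)\mu^{n-1}_t+\alpha_n\delta_{X^n_t}.
$$

The corresponding i.i.d. McKean–Vlasov processes are

$$
dY^n_t=b(t,Y^n_t,\mu_t)\,dt+\sigma(t,Y^n_t,\mu_t)\,dW^n_t,\qquad Y^n_0=X^n_0,\qquad \mu_t=\mathcal L(Y^n_t).
$$

Write $\|m\|_q=(\int|x|^q\,dm)^{1/q}$, and write $\mathcal W_q$ for the Wasserstein distance. Matrices carry the Frobenius norm. Fix $T>0$ and $p\ge1$. The monotonicity assumption is

$$
\begin{gathered}
2\langle x-y,b(t,x,\mu)-b(t,y,\nu)\rangle+(2p-1)\|\sigma(t,x,\mu)-\sigma(t,y,\nu)\|^2\le L\big(|x-y|^2+\mathcal W_2(\mu,\nu)^2\big),\\
|b(t,0,\mu)|^2+\|\sigma(t,0,\mu)\|^2\le L(1+\|\mu\|_2^2).
\end{gathered}\tag{A}
$$

As in [1], the equations are understood to be well posed, with $\sup_{t\le T}\|\mu_t\|_2<\infty$.

### Previous results

For a decreasing positive sequence $(\alpha_n)$, let $\alpha_\infty=\lim\alpha_n$. Let $\underline\alpha$ and $\overline\alpha$ be the lower and upper limits of $(\alpha_n-\alpha_{n+1})/\alpha_n^2$. Set

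$$
\gamma=\frac{p}{2+(1-1/p)d},\qquad
\mathcal E_n=\sup_{t\le T}\mathbb E\big[\mathcal W_2(\mu^n_t,\mu_t)^{2p}+\mathcal W_2(\mathcal L(X^n_t),\mu_t)^{2p}\big].
$$

**Statement DJL** (Du, Jiang and Li [1, Theorem 2.1]). *Assume (A) and $\|\mu_0\|_r<\infty$ for some $r>2p+(p-1)d$.*

1. *If $\overline\alpha<\gamma^{-1}\wedge(2-\alpha_\infty)$, then $\mathcal E_n\le Ce^{CT}\alpha_n^\gamma$.*
2. *If $\gamma^{-1}\le\overline\alpha<2-\alpha_\infty$ and $\delta<1\wedge\underline\alpha\gamma$, then $\mathcal E_n\le Ce^{CT}\prod_{i\le n}(1-\delta\alpha_i)$.*
3. *If $\overline\alpha\ge2$ and $\delta<1\wedge\underline\alpha\gamma\wedge2\gamma$, then the same product bound holds.*

*With $(\alpha_n)$ and $\delta$ fixed, $C$ depends only on $d,p,L,\|\mu_0\|_r$.*

The argument in [1] is the only one I know. It rests on an Abel summation lemma with two regimes. That lemma is applied first to the weights and then, case by case, to the particle error. The sampling error is bounded by Gaussian smoothing and a density coupling lemma.

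Wang and Zhao [2] prove sharp entropy estimates for a sequential system. They assume bounded drift and constant invertible diffusion, so their results do not cover (A). For independent samples with equal weights, Wasserstein rates and moment bounds are in [3, 4, 5]. A first-moment bound for arbitrary weights is in [6].

### What is new

Write $\mu^n_t=\sum_{i\le n}w_{n,i}\delta_{X^i_t}$, with the deterministic weights given by the recursion, and put

$$\theta_n=\sum_{i\le n}w_{n,i}^2.$$

Call $\beta\in(0,\frac12)$ *admissible* if

$$\beta\le 2/d\quad\text{and}\quad\beta\le1-1/p,\quad\text{with at least one inequality strict.}\tag{1}$$

**Theorem 1.** *Assume (A) and $\|\mu_0\|_{2p}<\infty$, and let $\beta$ be admissible. For every step sequence, monotone or not, and every $n\geq1$,*

$$
\sup_{t\le T}\mathbb E\big[\mathcal W_2(\mu^n_t,\mu_t)^{2p}+|X^n_t-Y^n_t|^{2p}\big]\le Ce^{CT}\big(1+\|\mu_0\|_{2p}^{2p}\big)\,\theta_n^{p\beta},
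$$

*where $C$ depends only on $d,p,\beta,L$.*

**Corollary 2.** *Statement DJL holds if and only if*

$$
p\ge\max\Big\{1+\frac1{\sqrt{d+1}},\ \frac{2d}{d+4}\Big\}\quad\text{and}\quad(p,d)\ne(4/3,8).\tag{2}
$$

*In particular, it holds for all $p\ge2$ and all $d$. Under (2), a moment of order $2p$ suffices, and the bound of case 1 holds in case 2 as well.*

The simplification is that the probabilistic argument uses no asymptotics of $(\alpha_n)$ and has no cases. The three cases of Statement DJL become elementary upper bounds on the number $\theta_n$. The rates also improve. For $\alpha_n=1/n$ we get $n^{-p\beta}$, which is summable for large $p$, whereas [1, Remark 2.3] reaches only exponents below $1$.

Sections 2–4 contain the proof. Apart from elementary inequalities, they use only Itô's formula, Gronwall's lemma and Burkholder's inequality. Section 5 shows that (2) is necessary.

## 2. Proof of Theorem 1

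Let $\nu^n_t=\sum_i w_{n,i}\delta_{Y^i_t}$. Lemmas 3 and 4 below concern only the independent processes. They give a number $A\le Ce^{CT}(1+\|\mu_0\|_{2p}^2)$ such that

$$
\|\mathcal W_2(\nu^n_t,\mu_t)^2\|_{L^p}\le A\theta_n^\beta,\qquad \big\||X^1_t-Y^1_t|^2\big\|_{L^p}\le A\qquad(t\le T).\tag{3}
$$

**Step 1: the weights.** Since $\theta_{n-1}\le1$,

$$
\theta_n=(1-\alpha_n)^2\theta_{n-1}+\alpha_n^2\ge(1-2\alpha_n+2\alpha_n^2)\theta_{n-1}\ge e^{-2\alpha_n}\theta_{n-1}.
$$

Raising this to the power $\beta$ gives the key inequality

$$\theta_n^\beta\ge(1-2\beta\alpha_n)\,\theta_{n-1}^\beta.\tag{4}$$

**Step 2: one particle.** This is the usual synchronous coupling estimate [7, 1]. Let $\Delta^n=X^n-Y^n$ and $D^n_t=\mathcal W_2(\mu^n_t,\mu_t)^2$, and put $c=(2p-1)L$. For $n\ge2$, Itô's formula, (A) and Young's inequality bound the drift of $|\Delta^n_t|^{2p}$ by

$$
pL|\Delta^n_t|^{2p-2}\big(|\Delta^n_t|^2+D^{n-1}_t\big)\le c|\Delta^n_t|^{2p}+L(D^{n-1}_t)^p.
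$$

Apply localization and Fatou's lemma to $e^{-ct}|\Delta^n_t|^{2p}$ to get

$$
\mathbb E|\Delta^n_t|^{2p}\le L\int_0^te^{c(t-s)}\,\mathbb E(D^{n-1}_s)^p\,ds.
$$

Define the norm $[U]=\sup_{t\le T}e^{-\lambda t}\|U_t\|_{L^p}$, and set $x_n=[\,|\Delta^n|^2\,]$. For $p\lambda>c$, the last display gives $x_n^p\le\frac{L}{p\lambda-c}[D^{n-1}]^p$. Fix $\lambda=\lambda(p,\beta,L)>0$ so large that

$$x_n\le\tfrac14(1-2\beta)\,[D^{n-1}].\tag{5}$$

**Step 3: the induction.** Let $u_n=\sum_iw_{n,i}x_i$. Matching $X^i_t$ with $Y^i_t$ gives

$$D^n_t\le2\sum_iw_{n,i}|\Delta^i_t|^2+2\mathcal W_2(\nu^n_t,\mu_t)^2,\qquad\text{so}\qquad[D^n]\le2u_n+2A\theta_n^\beta.\tag{6}$$

We claim that $u_n\le A\theta_n^\beta$. For $n=1$ this is (3). If it holds for $n-1$, then (5) and (6) give $x_n\le(1-2\beta)A\theta_{n-1}^\beta$. Hence, by (4),

$$
u_n=(1-\alpha_n)u_{n-1}+\alpha_nx_n\le(1-2\beta\alpha_n)A\theta_{n-1}^\beta\le A\theta_n^\beta.
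$$

This proves the claim. Thus $[D^n]\le4A\theta_n^\beta$ and, by (4) again, $x_n\le A\theta_n^\beta$. Multiply by $e^{\lambda T}$ and take $p$-th powers. ∎

## 3. The independent processes

The next lemma uses the dyadic matching of [3, 4] and the Yurinskii–de Acosta martingale decomposition of a norm [8]. Theorem 1 needs only the case $\ell=2$.

**Lemma 3.** *Let $\ell\in\{1,2\}$ and $0<\beta<\frac12$. Suppose that $\beta\le\ell/d$ and $\beta\le1-1/p$, with at least one inequality strict. Let $\xi_1,\dots,\xi_n$ be i.i.d. with law $m$, and let $w_i\ge0$ sum to $1$. Put $\hat m=\sum w_i\delta_{\xi_i}$ and $\theta=\sum w_i^2$. Then*

$$\|\mathcal W_\ell(\hat m,m)^\ell\|_{L^p}\le C_{d,p,\beta}\,\|m\|_{\ell p}^\ell\,\theta^\beta.$$

*Proof.* By scaling, assume $\|m\|_{\ell p}=1$. Let $Q_j=[-2^j,2^j)^d$, $S_0=Q_0$, and $S_j=Q_j\setminus Q_{j-1}$ for $j\ge1$. Markov's inequality gives $m(S_j)\le C2^{-\ell pj}$.

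Cut $Q_j$ into $2^{dk}$ equal cubes, and call their intersections with $S_j$ *cells of level $k$*. Let $Z_{jk}$ be the sum of $|\hat m(F)-m(F)|$ over these cells $F$, and put

$$Z=\sum_{j,k\ge0}2^{\ell(j-k)}Z_{jk}.$$

*Matching.* Match as much mass of $\hat m$ and $m$ as possible inside each cell of level $K$. This costs $O(2^{-\ell K})$. Do the same with the remaining mass at levels $K-1,\dots,0$.

After level $k$, the unmatched mass in $S_j$ is $Z_{jk}$. Whatever part of it is matched at level $k-1$ travels at most $C2^{j-k}$. Match the mass left after level $0$ arbitrarily. Since $|x-y|^\ell\le2|x|^\ell+2|y|^\ell$, this last step costs at most $C\sum_j2^{\ell j}Z_{j0}$. Letting $K\to\infty$ gives $\mathcal W_\ell(\hat m,m)^\ell\le CZ$.

*Mean.* We have $\mathbb E|\hat m(F)-m(F)|\le\min\{2m(F),\sqrt{\theta m(F)}\}$. By Cauchy–Schwarz,

$$\mathbb EZ_{jk}\le C2^{-\ell pj}\min\{1,\sqrt{v_{jk}}\},\qquad v_{jk}=\theta\,2^{dk+\ell pj}.$$

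With $\varphi(v)=\min\{v^{-\beta},v^{1/2-\beta}\}$, this gives

$$
\mathbb EZ\le C\theta^\beta\sum_{j,k\ge0}2^{-(\ell-d\beta)k}\,2^{-\ell(p-1-p\beta)j}\,\varphi(v_{jk}).
$$

Both powers of $2$ are at most $1$, and at least one decays geometrically in its index. Sum first over the other index. Since $0<\beta<\frac12$, the sum of $\varphi$ along any geometric progression of ratio at least $2$ is at most $C_\beta$. Hence $\mathbb EZ\le C\theta^\beta$.

*Fluctuation.* Replacing $\xi_i$ by an independent copy $\xi_i'$ turns $Z$ into a variable $Z^{(i)}$ with

$$|Z-Z^{(i)}|\le Cw_i(1+|\xi_i|^\ell+|\xi_i'|^\ell).$$

The martingale differences $M_i=\mathbb E[Z-Z^{(i)}\mid\xi_1,\dots,\xi_i]$ sum to $Z-\mathbb EZ$ and satisfy $\|M_i\|_{L^p}\le Cw_i$. With $q=p\wedge2$,

$$
\|Z-\mathbb EZ\|_{L^p}\le C\Big\|\Big(\sum M_i^2\Big)^{1/2}\Big\|_{L^p}\le C\Big(\sum w_i^q\Big)^{1/q}\le C\theta^{1-1/q}\le C\theta^\beta.
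$$

The first inequality is Burkholder's, valid for $p>1$. The second is Minkowski's if $p\ge2$, and subadditivity of $x^{p/2}$ if $p<2$. The third is Jensen's: $\sum w_iw_i^{q-1}\le\theta^{q-1}$. ∎

The next lemma supplies a step missing from [1]. The argument there needs a bound on $\|\mu_t\|_r$ with $r>2p$, which (A) does not provide (see Section 5).

**Lemma 4.** *Under (A) with $p>1$, we have $\sup_{t\le T}\|\mu_t\|_{2p}^2\le Ce^{CT}(1+\|\mu_0\|_{2p}^2)$, where $C=C(p,L)$.*

*Proof.* Write $b,\sigma$ for the coefficients at $(t,x,\mu_t)$, and $\sigma_0=\sigma(t,0,\mu_t)$. Let $a\ge1+\|\mu_t\|_2^2$ and $0<s\le1$. Expand (A) with $y=0$ and $\mu=\nu=\mu_t$, and use $2(2p-1)\langle\sigma,\sigma_0\rangle\le(2p-2)s\|\sigma\|^2+Ca/s$. This gives

$$2\langle x,b\rangle+\big(1+(2p-2)(1-s)\big)\|\sigma\|^2\le C(|x|^2+a/s).\tag{7}$$

First take $s=1$ and $a=1+\|\mu_t\|_2^2$. Itô's formula and Gronwall's lemma give

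$$a_*:=1+\sup_{t\le T}\|\mu_t\|_2^2\le Ce^{CT}(1+\|\mu_0\|_2^2).$$

Next take $a=a_*$ and $s=a/(a+|x|^2)$, and let $V(x)=(a+|x|^2)^p$. The drift of $V(Y^1_t)$ is at most $p(a+|x|^2)^{p-1}$ times the left side of (7), evaluated at $x=Y^1_t$. It is therefore at most $CV(Y^1_t)$. By localization, $\mathbb EV(Y^1_t)\le e^{Ct}\,\mathbb EV(Y^1_0)$. ∎

The two lemmas give the first bound in (3). The second follows from Lemma 4, because $X^1_t=Y^1_0$.

## 4. The three rates

We use an elementary comparison of the kind familiar from stochastic approximation.

**Lemma 5.** *Let $0\le c<c'$, $r_n>0$ and $v_n\ge0$. Suppose that, for all large $n$, we have $c'\alpha_n\le1$ and*

$$r_n\ge(1-c\alpha_n)r_{n-1},\qquad v_n\le(1-c'\alpha_n)v_{n-1}+B\alpha_nr_{n-1}.$$

*Then $v_n=O(r_n)$.*

*Proof.* Take $M\ge B/(c'-c)$ so large that $v_n\le Mr_n$ for the initial indices. Inductively, $v_n\le M(1-c\alpha_n)r_{n-1}\le Mr_n$. ∎

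**Lemma 6.** *Let $(\alpha_n)$ be decreasing and positive, and let $\gamma>0$ be arbitrary.*

*(a) If $\overline\alpha<2$, then $\theta_n=O(\alpha_n)$.*

*(b) If $\delta<1\wedge\underline\alpha\gamma\wedge2\gamma$, then $\theta_n^\gamma=O\big(\prod_{i\le n}(1-\delta\alpha_i)\big)$.*

*Proof.* The bound $\theta_n\le1$ settles (b) when $\delta\le0$. It also settles both parts when $\alpha_\infty>0$, since then $\underline\alpha=0$. So assume that $\alpha_n\to0$ and, in (b), that $\delta>0$.

In (a), take $r_n=\alpha_n$. We have $\alpha_n/\alpha_{n-1}\ge1-(\overline\alpha+o(1))\alpha_{n-1}$. This ratio therefore tends to $1$, and $r_n/r_{n-1}\ge1-(\overline\alpha+o(1))\alpha_n$.

In (b), take $r_n=\prod_{i\le n}(1-\delta\alpha_i)^{1/\gamma}$, so that $r_n/r_{n-1}=1-(\delta/\gamma+o(1))\alpha_n$. Since $\delta/\gamma<\underline\alpha$ and $\alpha_n\le\alpha_{n-1}$, eventually $\alpha_n/\alpha_{n-1}\le r_n/r_{n-1}$.

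In both parts, then, $\alpha_n\le Br_{n-1}$ for some $B$, and eventually $r_n\ge(1-c\alpha_n)r_{n-1}$ for some $c\in[0,2)$. Choose $c'\in(c,2)$. For large $n$,

$$\theta_n=(1-\alpha_n)^2\theta_{n-1}+\alpha_n^2\le(1-c'\alpha_n)\theta_{n-1}+B\alpha_nr_{n-1}.$$

Lemma 5 gives $\theta_n=O(r_n)$. ∎

**Proof of Corollary 2: sufficiency.** Take $\beta=\gamma/p=1/(2+(1-1/p)d)$, which is less than $\frac12$ when $p>1$. Direct calculation gives

$$
\beta\le\frac2d\iff p\ge\frac{2d}{d+4},\qquad \beta\le1-\frac1p\iff p\ge1+\frac1{\sqrt{d+1}}.
$$

Both are equalities exactly when $(p,d)=(4/3,8)$. Thus (2) says precisely that $\gamma/p$ is admissible.

Since $\mathcal W_2(\mathcal L(X^n_t),\mu_t)^{2p}\le\mathbb E|\Delta^n_t|^{2p}$, Theorem 1 gives $\mathcal E_n\le Ce^{CT}\theta_n^\gamma$. Lemma 6(a) gives the rate $\alpha_n^\gamma$ in cases 1 and 2. Lemma 6(b) gives the product bound in cases 2 and 3. In case 2, its condition $\delta<2\gamma$ is automatic. ∎

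## 5. The remaining exponents

We now show that Statement DJL is false when (2) fails. Take $T=1$, $\alpha_n=1/n$, scalar Brownian motions, and

$$b(x)=-(p-\tfrac12)\tau^2x,\qquad\sigma(x)=\tau x,\qquad\tau\ge0.$$

Assumption (A) holds with $L=0$ for every $\tau$. Let $\mu_0$ be spherically symmetric with $\log|X_0|\sim N(-p,1)$. It has moments of all orders.

**Proposition 7.** *Suppose that $\mathbb E\mathcal W_2(\mu^n_1,\mu_1)^2\le Cn^{-\beta}$, with $C$ independent of $n$ and $\tau$. Then $\beta$ satisfies (1).*

*Proof.* Constants $c,c_0,c_d>0$ below depend only on $d$ and $p$. Put $s=\sqrt{1+\tau^2}$ and $R=e^{ps^2}$. The particles are independent, and for $i\ge2$ we have $X^i_1=X^i_0\exp(\tau W^i_1-p\tau^2)$. Thus $\log|X^i_1|\sim N(-ps^2,s^2)$, and $\mu_1$ has density

$$
c_d\,s^{-1}|x|^{-d-2p}\exp\Big(-\frac{\log^2(|x|/R)}{2s^2}\Big).
$$

Suppose that $R<R'\le e^sR$ and $n\ge s(R')^{2p}$. For $R\le|x|\le R'$, consider the ball about $x$ of radius $c_0|x|(s|x|^{2p}/n)^{1/d}$. For a small enough $c_0\le\frac12$, it has $\mu_1$-mass at most $1/(4n)$. It lies outside the unit ball, so it contains the frozen particle $X^1$ with probability at most $\frac12$. Hence it contains no particle with probability at least $\frac14$.

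Now use $\mathcal W_2(\mu^n_1,\mu_1)^2\ge\int\operatorname{dist}(x,\operatorname{supp}\mu^n_1)^2\,\mu_1(dx)$. The exponential factor in the density is at least $e^{-1/2}$ on our annulus, so

$$
\mathbb E\mathcal W_2(\mu^n_1,\mu_1)^2\ge c\,s^{2/d-1}n^{-2/d}\int_R^{R'}r^{2p(2/d-1+1/p)}\,\frac{dr}r.\tag{8}
$$

We make three choices of parameters.

- Take $s=1$ and $R'=eR$, and let $n\to\infty$. This gives $\beta\le2/d$.
- Take $R'=eR$ and $n=\lceil s(eR)^{2p}\rceil$, and let $s\to\infty$. The right side of (8) is at least $cs^{-1/p}n^{-(1-1/p)}$, and $s\le\sqrt{\log n}$. This gives $\beta\le1-1/p$.
- If $2/d=1-1/p$, take $R'=e^sR$. The right side of (8) is $cs^{2/d}n^{-2/d}$ for all large $n$. Since $s$ is arbitrary, $\beta=2/d$ is impossible. ∎

**Proof of Corollary 2: necessity.** If (2) fails, then $\beta=\gamma/p$ violates (1). Also $p<2$, so $\gamma<1$, and $\alpha_n=1/n$ falls under case 1. By Jensen's inequality, Statement DJL would give the hypothesis of Proposition 7 for this $\beta$, a contradiction. ∎

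The first obstruction already occurs for $b=\sigma=0$. The other two use the asserted dependence of $C$ on the data. Proposition 7 also shows that, for $p<2$, Theorem 1 gives every exponent $\beta>0$ for which its bound can hold.

The error in [1] for $p<2$ lies in Lemma 3.3, whose proof uses convexity of $x^{p/2}$. The example also has $\|\mu_1\|_r=e^{(r-2p)s^2/2}$. So, for every $p$, moments of order $r>2p$ are not controlled by $L$ and $\mu_0$.

## 6. Complement: the uniform-in-time theorem

This section is not needed for the results above. Let $\sigma=\sigma(t,x)$, and add an independent $d$-dimensional Brownian term $dB^n_t$ to the equations for $X^n$ ($n\ge2$) and $Y^n$. Assume that

$$
\begin{gathered}
\langle x-y,b(t,x,\mu)-b(t,y,\mu)\rangle+\tfrac12\|\sigma(t,x)-\sigma(t,y)\|^2\le-\kappa(|x-y|)\,|x-y|^2,\\
|b(t,x,\mu)-b(t,x,\nu)|\le\eta\,\mathcal W_1(\mu,\nu).
\end{gathered}
$$

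Here $\kappa$ is nondecreasing, $\kappa(\infty)>0$, and $r\kappa(r)\to0$ as $r\downarrow0$. As in [1], let $f\in C^2$ be given by

$$f(0)=0,\qquad f'(r)=\frac12\int_r^\infty s\exp\Big(-\frac12\int_r^su\kappa(u)\,du\Big)ds,$$

and assume that $k:=\eta f'(0)<1$. Let $\mathcal W_f$ be the optimal transport cost for $f(|x-y|)$, and put $\beta=1/(d+2)$. As in [1], the well-posedness convention includes the coupled equations below.

**Theorem 8.** *Let $(\alpha_n)$ be decreasing and positive, and suppose that $\sup_{t\ge0}\|\mu_t\|_2<\infty$. Then*

$$\sup_{t\ge0}\mathbb E\big[\mathcal W_f(\mu^n_t,\mu_t)+\mathcal W_f(\mathcal L(X^n_t),\mu_t)\big]=O(\rho_n)$$

*in each of the following cases:*

*(a) $\rho_n=\alpha_n^\beta$, where $\overline\alpha<2$ and $\beta\overline\alpha<1-k$;*

*(b) $\rho_n=\prod_{i\le n}(1-\delta\alpha_i)$, where $\delta<\beta(\underline\alpha\wedge2)$ and $\delta<1-k$.*

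This is [1, Theorem 2.2] with a weaker moment assumption and with the conditions involving $1-k$ added. These conditions are automatic when $k\le d/(d+2)$, but they cannot be dropped in general.

To see this, take $b(x,\mu)=-x+\eta\int y\,\mu(dy)$, $\sigma=0$, and $\mu_0=\delta_z$ with $|z|=1$. Then $\kappa=1$, $f(r)=r$ and $k=\eta$. As $t\to\infty$, the mean of $\mu_t$ tends to $0$. By induction on $n$, the expected mean of $\mu^n_t$ tends to $z\prod_{i=2}^n(1-(1-k)\alpha_i)$. Take $\alpha_n=1/(an)$ for $n\ge2$, with $a\ge1$, so that $\underline\alpha=\overline\alpha=a$. The error is then at least $cn^{-(1-k)/a}$. This rules out (a) if $\beta a>1-k$, and (b) if $\delta>1-k$.

*Proof.* In (b) we may replace a negative $\delta$ by $0$. By Lemma 6 and the ratio estimates in its proof, $\theta_n^\beta=O(\rho_n)$, and eventually $\rho_n\ge(1-c\alpha_n)\rho_{n-1}$ for some $c\in[0,1-k)$. Both facts are immediate if $\delta=0$ or $\alpha_\infty>0$. Choose $0<\varepsilon<1/f'(0)$ with $k':=k/(1-\varepsilon f'(0))<1-c$.

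The function $f$ solves $2f''-r\kappa f'=-r$. Monotonicity of $\kappa$ gives $\kappa f'\le1$, so $f$ is concave.

We use the reflection coupling of [9, 10], as in [1]. Fix $h=h_n>0$. Take Lipschitz functions $\psi,\hat\psi$ with $\psi^2+\hat\psi^2=1$, $\psi=0$ on $[0,h/2]$, and $\psi=1$ on $[h,\infty)$. Write $r=|\Delta^n_t|$ and $e=\Delta^n_t/r$. With further independent Brownian motions $\hat B^n$, replace the additive noises of $X^n$ and $Y^n$, for $n\ge2$, by

$$\psi(r)\,dB^n+\hat\psi(r)\,d\hat B^n\qquad\text{and}\qquad\psi(r)(I-2ee^{\mathsf T})\,dB^n+\hat\psi(r)\,d\hat B^n.$$

By Lévy's characterization, the law of the sequence $(X^n)$ is unchanged and the $Y^n$ remain i.i.d.

Let $\chi$ be smooth and concave, proportional to $r$ near $0$, and equal to $1$ on $[h/2,\infty)$. Put $g(r)=\int_0^r\chi f'$. Then $g(|\cdot|)$ is $C^2$, $g''\le g'/r$, and $f-f'(0)h\le g\le f'(0)r$. By Itô's formula, the drift of $g(|\Delta^n_t|)$ is at most

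$$-r\kappa g'+2\psi^2g''+k\,\mathcal W_1(\mu^{n-1}_t,\mu_t).$$

For $r\ge h$, the first two terms sum to $-r$. For $r<h$, their sum is at most $f'(0)\sup_{u\le h}u|\kappa(u)|$, which tends to $0$ with $h$.

Now define $[U]=\sup_{t\ge0}\int_0^te^{-\varepsilon(t-s)}\,\mathbb EU_s\,ds$. Put

$$x_n=[\,|\Delta^n|\,],\qquad y_n=\sup_t\mathbb Ef(|\Delta^n_t|),\qquad u_n=\sum_iw_{n,i}x_i.$$

The moment assumption makes $x_1$ and $y_1$ finite. Apply the drift bound to $e^{\varepsilon t}g(|\Delta^n_t|)$, localize, and take $h_n$ small enough. This gives

$$\max\{x_n,y_n\}\le k'[\mathcal W_1(\mu^{n-1},\mu)]+\rho_{n-1}\le k'u_{n-1}+C\rho_{n-1}.$$

The last step matches $X^i$ with $Y^i$ and uses Lemma 3 with $\ell=1$ and $p=2$. Therefore

$$u_n\le\big(1-(1-k')\alpha_n\big)u_{n-1}+C\alpha_n\rho_{n-1}.$$

Lemma 5 gives $u_n=O(\rho_n)$, and hence $y_n=O(\rho_n)$. Lemma 5 with $c'=1$ then gives $\sum_iw_{n,i}y_i=O(\rho_n)$. Finally, $\mathcal W_f(\mathcal L(X^n_t),\mu_t)\le y_n$, and

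$$\mathbb E\mathcal W_f(\mu^n_t,\mu_t)\le\sum_iw_{n,i}y_i+f'(0)\,\mathbb E\mathcal W_1(\nu^n_t,\mu_t)=O(\rho_n).\qquad∎$$

## References

1. K. Du, Y. Jiang and X. Li, *Sequential propagation of chaos*, arXiv:2301.09913.
2. Z. Wang and X. Zhao, *Quantitative convergence for sequential interacting diffusions via incremental relative entropy*, arXiv:2602.01641.
3. S. Dereich, M. Scheutzow and R. Schottstedt, *Constructive quantization: approximation by empirical measures*, Ann. Inst. H. Poincaré Probab. Statist. 49 (2013).
4. N. Fournier and A. Guillin, *On the rate of convergence in Wasserstein distance of the empirical measure*, Probab. Theory Related Fields 162 (2015).
5. J. Dedecker and F. Merlevède, *Behavior of the empirical Wasserstein distance in $\mathbb R^d$ under moment conditions*, arXiv:1807.09031.
6. D. Keehan, E. Anderson and W. Wiesemann, *Don't look back in anger: Wasserstein distributionally robust optimization with nonstationary data*, arXiv:2510.18566.
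7. A.-S. Sznitman, *Topics in propagation of chaos*, École d'Été de Probabilités de Saint-Flour XIX, Springer, 1991.
8. A. de Acosta, *Inequalities for $B$-valued random vectors with applications to the strong law of large numbers*, Ann. Probab. 9 (1981).
9. A. Durmus, A. Eberle, A. Guillin and R. Zimmer, *An elementary approach to uniform in time propagation of chaos*, Proc. Amer. Math. Soc. 148 (2020).
10. W. Liu, L. Wu and C. Zhang, *Long-time behaviors of mean-field interacting particle systems related to McKean–Vlasov equations*, arXiv:2007.09462.
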